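\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\const}{\mathrm{const}\,}
\DeclareMathOperator{\Log}{Log}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Rotation Fields and Proper Holomorphic Maps
\medskip\\
of Reinhardt Domains in $\CC^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short proof of the Isaev--Kruzhilin classification of non-elementary
proper holomorphic maps between bounded Reinhardt domains in $\CC^2$. It rests on
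Laurent series and uses no classification of real hypersurfaces. The original list
turns out to be incomplete, and we prove the theorem with the missing maps added.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $f=(f_1,f_2):D_1\to D_2$ be a proper holomorphic map of bounded Reinhardt
domains in the space $\CC^2$ with coordinates $z,w$. One calls $f$ {\it elementary}
if
$$
f=(\const z^aw^b,\ \const z^cw^d),\qquad a,b,c,d\in\ZZ,\quad ad\ne bc .
$$
The problem is to find all other $f$, together with their domains.

For biholomorphic maps the answer follows from the work of Sunada \cite{Su},
Kruzhilin \cite{Kr1} and Shimizu \cite{Sh}. Proper maps of complete Reinhardt
domains were treated in \cite{BP}, \cite{LS}, and further classes of domains in
\cite{Sp}. The general classification is due to Isaev and Kruzhilin \cite{IK}.
Later papers deal with non-hyperbolic domains \cite{Ko} and with more general
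targets \cite{Kr2}.

The proof in \cite{IK}, the only one known to us, uses results of \cite{Sp},
Cartan's theory of homogeneous hypersurfaces, Loboda's theorem on homogeneous tubes
\cite{Lo}, the Dadok--Yang list of spherical tubes \cite{DY}, and the description
of automorphisms in \cite{Kr1}. It then compares the deck groups of four spherical
models pair by pair. In the Levi flat case it argues separately according to the
number of vertices of the logarithmic diagram and the rationality of each side.

We need none of this. We lift the two rotation fields of $D_2$ by $f$ and use
the fact that the lifts are tangent to the boundary. Passing to envelopes of
holomorphy, we find in Section~\ref{prelim} that the logarithmic diagram of the
source either is an affine product of two intervals or has a curved analytic
boundary arc. The first case (Section~\ref{flat}) reduces to one lemma on harmonic
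functions in an annulus. In the second case (Section~\ref{spher}) the main point is
that the lifted fields have no poles off the coordinate axes. A single Laurent
coefficient then gives a separable differential equation for the whole boundary.
Its solutions are the two models that occur in the answer, and $f$ is found by
conjugating a compact abelian group into the standard torus.

In the theorem, $A,C,E$ (with or without subscripts) are positive numbers, the
exponents $a,b,c,p,q$ (with or without subscripts) are integers, $t_1,t_2\in\RR$,
and $B,B_1,B_2$ are non-constant finite Blaschke products that do not vanish at $0$.
We write $\Delta$ for the unit disc and put
$$
\Phi_1:=|z|^{2a_1}|w|^{-2b_1},\qquad \Phi_2:=|z|^{2/a_2}|w|^{-2b_2/(a_2c_2)}.
$$

\begin{theorem}\label{main}\sl
Let $f:D_1\to D_2$ be a non-elementary proper holomorphic map of bounded Reinhardt
domains in $\CC^2$. After a permutation of the variables and a permutation of the
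components of $f$, one of the following holds.
\smallskip

\noindent (i) The map is
\begin{equation}\label{bl}
f=\bigl(\const z^aw^bB(A_1z^{p_1}w^{q_1}),\ \const w^c\bigr)
\end{equation}
with $a\ge0$, $c>0$. Either $D_1,D_2$ are bidiscs and $b=q_1=0$, $p_1=1$, or
$$
D_j=\{A_j|z|^{p_j}|w|^{q_j}<1,\ 0<|w|<C_j\},\qquad j=1,2,
$$
where $q_1,q_2\le0$ and
\begin{equation}\label{pq}
p_j>0,\qquad \gcd(p_j,q_j)=1,\qquad q_2/p_2=(aq_1-bp_1)/(cp_1).
\end{equation}

\noindent (ii) The map is (\ref{bl}) with $a\ge0$, $c\ne0$, conditions (\ref{pq})
hold, and
$$
D_j=\{A_j|z|^{p_j}|w|^{q_j}<1,\ E_j<|w|<C_j\}.
$$

\noindent (iii) $D_1,D_2$ are bidiscs, and
$f=(\const z^aB_1(Az),\ \const w^bB_2(Cw))$ with $a,b\ge0$.
\smallskip

\noindent (iv) $f={\bf g}\circ{\bf f}\circ{\bf h}$, where
$$
{\bf h}=(\const z^{a_1}w^{-b_1},\ \const w^{-1}),\qquad
{\bf g}=(\const z^{a_2}w^{-b_2},\ \const w^{-c_2})
$$
with $a_j,b_j,c_2>0$, the map ${\bf h}$ takes $D_1$ into
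$D:=\{|w|>\exp|z|^2\}$, and ${\bf f}$ is the automorphism
\begin{equation}\label{autD}
(z,w)\mapsto\bigl(e^{it_1}z+s,\ e^{it_2}\exp(2\bar se^{it_1}z+|s|^2)\,w\bigr)
\end{equation}
of $D$, with $s\in\CC\setminus\{0\}$. For some $0\le C_j'<C_j$,
$$
D_j=\{C_j'\exp(-E_j\Phi_j)<|w|<C_j\exp(-E_j\Phi_j)\}.
$$

\noindent (v) $f={\bf g}\circ{\bf f}\circ{\bf h}$, where
$$
{\bf h}=(\const z^{a_1}w^{-b_1},\ \const w),\qquad
{\bf g}=(\const z^{a_2}w^{b_2},\ \const w^{c_2})
$$
with $a_j,c_2>0$, $b_j\ge0$, the map ${\bf h}$ takes $D_1$ into
$\Omega^\alpha:=\{|z|^2+|w|^\alpha<1\}$ for some $\alpha>0$, and ${\bf f}$ is the
automorphism
\begin{equation}\label{autO}
(z,w)\mapsto\Bigl(e^{it_1}\frac{z-s}{1-\bar sz},\
e^{it_2}\frac{(1-|s|^2)^{1/\alpha}}{(1-\bar sz)^{2/\alpha}}\,w\Bigr)
\end{equation}
of $\Omega^\alpha$, with $0<|s|<1$. Either $b_1=b_2=0$ and
$$
D_1=\{C_1|z|^{2a_1}+E_1|w|^{\alpha}<1\},\qquad
D_2=\{C_2|z|^{2/a_2}+E_2|w|^{\alpha/c_2}<1\},
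$$
or, with $c_1:=1$ and some $0\le E_j'<E_j$,
$$
D_j=\{C_j\Phi_j<1,\ E_j'(1-C_j\Phi_j)^{c_j/\alpha}<|w|<E_j(1-C_j\Phi_j)^{c_j/\alpha}\}.
$$

\noindent (vi) $f={\bf g}\circ{\bf f}\circ{\bf h}$, where
$$
{\bf h}=(\const z^{a_1},\ \const w^{b_1}),\qquad
{\bf g}=(\const z^{a_2},\ \const w^{b_2})
$$
with $a_j,b_j>0$, and ${\bf f}$ is an automorphism of the unit ball $B^2$ that takes
neither coordinate axis into $\{zw=0\}$. Either
\begin{align*}
D_1&={\bf h}^{-1}(B^2)=\{C_1|z|^{2a_1}+E_1|w|^{2b_1}<1\},\\
D_2&={\bf g}(B^2)=\{C_2|z|^{2/a_2}+E_2|w|^{2/b_2}<1\},
\end{align*}
or ${\bf f}$ is unitary and $D_1={\bf h}^{-1}(S)$, $D_2={\bf g}(S)$ for a shell
$S=\{r<|z|^2+|w|^2<1\}$, $0\le r<1$.
\smallskip

\noindent (vii) $D_1=\{U\in R_1,\ V\in R_2\}$. Here $U,V$ are monomials with positive
coefficients whose exponent vectors $\nu_1,\nu_2\in\ZZ^2$ are primitive and linearly
independent, $R_1=\{r_1<|t|<1\}$ with $r_1>0$, and $R_2$ is $\Delta$ or
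$\{r_2<|t|<1\}$ with $r_2\ge0$. Either $D_2$ is a bidisc and
$f=(\theta(U),\psi(V))$, where $\theta,\psi$ are proper holomorphic maps of
$R_1,R_2$ onto its factors; or $0\notin R_2$ and
$$
f=(z^aw^b\theta(U),\ \const V^c),\qquad
D_2=\{|z|<A|w|^{\delta/c},\ C'<|w|<C\},
$$
where $c\ne0$, $0\le C'<C$, $(a,b)=\gamma\nu_1+\delta\nu_2$, the function $\theta$ is
holomorphic on $\overline{R_1}$ and has a zero in $R_1$, and $|t|^\gamma|\theta(t)|$
is constant on $\partial R_1$.
\end{theorem}

Theorem~\ref{main} contains every case of Theorem 0.1 of \cite{IK} (we refer
throughout to the arXiv version), with the exponent $c_1$ of (iv) and (v) there
normalized to $1$. It departs from that statement in three places. In each of them
the original statement is false.
\begin{itemize}
\item In (i) and (ii), \cite{IK} has $a>0$. The self-maps $(B(z),w)$ of $\Delta^2$
and of $\Delta\times\{1<|w|<2\}$ require $a=0$.
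\item The shells in (vi) are absent from \cite{IK}, where every listed domain that
meets both axes contains the origin. But all unitary maps preserve a shell.
\item Case (vii) is absent from \cite{IK}, where a bidisc occurs only as the image of
a bidisc. But $t+1/t$ maps $R=\{1/2<|t|<2\}$ properly onto the interior of an
ellipse. Composing with a Riemann map gives a proper map $\theta:R\to\Delta$, and
$(\theta(z),w)$ maps $R\times\Delta$ properly onto $\Delta^2$.
\end{itemize}

There is no elementary proper map $R\times\Delta\to\Delta^2$, since both of its
components would have to vanish on $\{w=0\}$. So Corollary 0.2 of \cite{IK} also
needs an exception. Replacing $B,B_1,B_2$ and ${\bf f}$ by identity maps, we get the
following.

\begin{corollary}\sl
In cases (i)--(vi), some elementary map takes $D_1$ properly onto $D_2$.
\end{corollary}

Several ingredients below are borrowed. The division into a Levi flat and a
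spherical case and the model domains come from \cite{IK}, as does the idea behind
Lemma~\ref{edge}. Lemma~\ref{ext} is the Bergman kernel argument of Bell \cite{Be2}
and Barrett \cite{Ba}. That the boundary is analytic where tori fail to go to tori
was used in \cite{LS}, \cite{Sp}, \cite{IK}. Berteloot \cite{Ber} applied holomorphic
tangent vector fields to proper self-maps of smooth complete Reinhardt domains, and
splitting a field by characters of the torus is standard in the study of
automorphisms (see \cite{Su}, \cite{Sh}). Equation (\ref{pde}) is a form of the
classical determining equation for the symmetries of a Segre family.

\section{Preliminaries}\label{prelim}

Let $I:=\{zw=0\}$, and let $\TT$ be the torus of rotations of $z$ and $w$. Off $I$ we
use the coordinates $\zeta=(\log z,\log w)$ and write
$$
x=\Log(z,w):=\operatorname{Re}\zeta,\quad \TT_x:=\Log^{-1}(x),\quad
\partial_k:=\partial/\partial\zeta_k,\quad
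\partial_\tau:=\tau\cdot(\partial_1,\partial_2).
$$
For $p=(z,w)$ we put $p^\beta:=z^{\beta_1}w^{\beta_2}$ and
$e^yp:=(e^{y_1}z,e^{y_2}w)$. We often use the {\it uniqueness principle}: a
meromorphic function on a domain that vanishes on an open piece of a torus $\TT_x$
vanishes identically.

We take for granted that proper holomorphic maps of equidimensional domains are open,
surjective, finite branched coverings \cite[Ch.~15]{Ru}, and the following facts
\cite{JP}. The envelope of holomorphy $\hat D_j$ of $D_j$ is the smallest pseudoconvex
Reinhardt domain containing $D_j$. It is bounded, and its diagram
$\Lambda_j:=\Log(\hat D_j\setminus I)$ is convex. If $\hat D_j$ meets $\{z=0\}$, it is
invariant under $(z,w)\mapsto(tz,w)$ for $|t|\le1$, and likewise for $w$. Note that
$\Lambda_j$ lies in a translate of the negative quadrant and so contains no line.

\begin{lemma}\label{env}\sl
The map $f$ extends to a proper holomorphic map $f:\hat D_1\to\hat D_2$, and
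$f^{-1}(D_2)=D_1$.
\end{lemma}

\pf The first assertion is Kerner's theorem \cite{Ke} that proper holomorphic maps
extend to proper maps of envelopes of holomorphy. Let $d$ be the degree of the
original map. Each linear function satisfies on $D_1$ a monic equation of degree $d$
whose coefficients are pull-backs of holomorphic functions on $D_2$. The equation
persists on $\hat D_1$, so the fibres of the extension have at most $d$ points. Hence
generic fibres over $D_2$ lie in $D_1$, and $D_1$ is dense in $f^{-1}(D_2)$. It is also
closed there, since $f:D_1\to D_2$ is proper.\qed

Let $J$ be the Jacobian of $f$.

\begin{lemma}\label{ext}\sl
For some $\varepsilon>0$, the map $f$ extends holomorphically to the Reinhardt domain
$W:=\{e^yp: p\in\hat D_1\setminus I,\ y\in\RR^2,\ |y|<\varepsilon\}$.
\end{lemma}

\pf The Bergman projections $P_j$ of the bounded domains $\hat D_j$ satisfy Bell's
formula $P_1(J\cdot u\circ f)=J\cdot(P_2u)\circ f$ for $u\in L^2(\hat D_2)$
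\cite{Be1}. Fix a $\TT$-invariant continuous function $\chi\ge0$, $\chi\not\equiv0$,
with compact support in $\hat D_2$. If $m$ is a monomial with non-negative exponents,
then $\chi m$ is orthogonal to all other monomials, so $P_2(\chi m)$ is a positive
multiple of $m$. Therefore $J\cdot m\circ f$ is the integral of the Bergman kernel
$K(p,q)=\sum k_\beta p^\beta\bar q^\beta$ of $\hat D_1$ against a continuous function
of $q$ supported in the compact set $Q:=f^{-1}(\operatorname{supp}\chi)$.

Choose $\varepsilon$ so that $e^yQ\subset\hat D_1$ for $|y|<\varepsilon$. The series
for $K(e^yp,q)$ and $K(p,e^yq)$ coincide, so the kernel series converges locally
uniformly on $W\times Q$. Thus $Jf_j^n$ extends holomorphically to $W$ for all $n\ge0$.
Hence $f_j$ extends meromorphically. It has no poles, as they would survive in
$Jf_j^n$ for large $n$.\qed

Call $p\in W$ {\it regular} if $Jf_1f_2\ne0$ at $p$. Regular points are dense in each
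torus in $W$. The matrix
$$
M:=(\partial_kf_j/f_j)_{j,k},\qquad\text{so that}\quad d\log f=M\,d\zeta,
$$
is meromorphic on $W$ and invertible at regular points. If $M$ were constant, $f$
would be elementary. So from now on {\it $M$ is not constant}. Let $X^1,X^2$ be the
columns of $M^{-1}$, and let $X=(X_1,X_2)$ stand for either of them. The flow
$\dot\zeta=iX^j$ is the lift by $f$ of the rotation of the $j$th coordinate.

\begin{lemma}\label{real}\sl
Let $x\in\partial\Lambda_1$, let $\nu$ be a normal to a supporting line at $x$, and
let $p\in\TT_x$ be regular. Near $p$, the trajectory of $iX$ through $p$ lies in
$\partial\hat D_1$, and $\nu\cdot X(p)\in\RR$.
\end{lemma}

\pf The map $f$ takes a neighbourhood $N$ of $p$ biholomorphically onto a ball $N'$ in
logarithmic coordinates. By properness $f(N\cap\partial\hat D_1)\subset\partial\hat D_2$,
so $f(N\cap\hat D_1)$ is open and closed in $N'\cap\hat D_2$. The latter set is convex
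in these coordinates, so the two are equal. Hence the local inverse of $f$ takes
$\partial\hat D_2$ to $\partial\hat D_1$, which gives the first claim. Along the
trajectory, $\nu\cdot\operatorname{Re}\zeta$ has an extremum at $p$, so
$\operatorname{Re}(i\nu\cdot X(p))=0$.\qed

\begin{lemma}\label{edge}\sl
Suppose that $\partial\Lambda_1$ contains a segment with direction $\tau$ and normal
$\nu$. Then there are an outer normal $\nu'$ to a supporting line of $\Lambda_2$ and a
meromorphic function $\lambda$ on $W$ such that, with normals written as rows,
$$
\nu'M=\lambda\nu,\qquad \partial_\tau\lambda=0 .
$$
\end{lemma}

\pf Take a regular point $p$ over the interior of the segment, and an outer normal
$\nu'$ at $y:=\Log f(p)\in\partial\Lambda_2$. For small $t\in\CC$ we have
$e^{t\tau}p\in\partial\hat D_1$. The harmonic function $\nu'\cdot\Log f(e^{t\tau}p)$
has a maximum at $t=0$ and is therefore constant. So the points $f(e^{t\tau}p)$ fill
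an open piece of a complex line $\nu'\cdot\zeta=\const\!$, and $\partial\Lambda_2$ is a
segment near $y$. Hence $\nu'\cdot\Log f$ is constant on $\partial\hat D_1$ near $p$.
This gives $\nu'M\tau=0$ there, and by uniqueness on $W$. Thus $\nu'M=\lambda\nu$.
Finally, $\partial_\tau\lambda=0$ because the form
$\lambda\,\nu\cdot d\zeta=\nu'\cdot d\log f$ is closed.\qed

\begin{proposition}\label{dich}\sl
Either $\Lambda_1$ is a sector, a half-strip or a parallelogram, or
$\partial\Lambda_1$ contains a real-analytic arc $x_2=\phi(x_1)$ with $\phi''\ne0$.
\end{proposition}

\pf Suppose that $\partial\Lambda_1$ contains segments of three different directions,
and write $\nu_k'M=\lambda_k\nu_k$ for $k=1,2,3$. The $\nu_k'$ are pairwise
independent, so $\sum c_k\nu_k'=0$ with all $c_k\ne0$. Then $\sum c_k\lambda_k\nu_k=0$,
so the $\lambda_k$ are constant multiples of one another. Each of them is thus
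annihilated by two independent derivatives $\partial_\tau$, and $M$ is constant, a
contradiction.

Hence $\partial\Lambda_1$ contains at most four maximal segments, of at most two
directions. If they cover it, the first alternative holds. Otherwise
$\partial\Lambda_1$ has an open arc $\Gamma$ containing no segment. Suppose that $X$ is
real at all regular points over $\Gamma$. If $\tau$ is a one-sided tangent at
$x\in\Gamma$, the derivatives of $\operatorname{Im}X$ in the directions $\tau$ and
$i\tau$ vanish at the regular points of $\TT_x$. So $\partial_\tau X=0$ there, and hence
on $W$. As $\Gamma$ has non-parallel tangents, $X$ is constant. This cannot happen for
both columns, so $\operatorname{Im}X(p)\ne0$ for some column $X$ and some regular $p$
over $\Gamma$. By Lemma~\ref{real}, $\Log$ maps the trajectory of $iX$ near $p$ onto a
non-singular real-analytic arc in $\Gamma$. It is not straight, so a part of it has the
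required form.\qed

\section{Levi Flat Case}\label{flat}

Assume the first alternative of Proposition~\ref{dich}. Then $\Lambda_1$ is the set
where two independent linear forms $\nu_1\cdot x$, $\nu_2\cdot x$ lie in given
intervals, both bounded above. Let $\tau_k,\nu_k',\lambda_k$ correspond to $\nu_k$ as in
Lemma~\ref{edge}; the vectors $\nu_1',\nu_2'$ are independent. Call the index $k$
{\it active} if $\lambda_k$ is not constant. Since $M$ is not constant, we may assume
that $1$ is active.

If $\partial_{\tau_k}$ annihilates a non-constant meromorphic function on $W$, then the
subgroup $e^{i\RR\tau_k}$ is not dense in $\TT$. In that case we rescale $\nu_k$ to a
primitive integer vector. This applies to $k=1$. For a suitable $A$, the monomial
$U:=Ap^{\nu_1}$ maps $\hat D_1\setminus I$ onto a set $\{r_1<|t|<1\}$, $r_1\ge0$, with
connected fibres.

\begin{lemma}\label{zero}\sl
There is an index $j$ such that $f_j$ has zeros in $\hat D_1\setminus I$ and the $j$th
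entry $\nu_{2j}'$ of $\nu_2'$ is zero.
\end{lemma}

\pf Suppose first that every $f_j$ with $\nu_{1j}'\ne0$ is zero-free in
$\hat D_1\setminus I$. Since $\nu_1'\cdot d\log f=\lambda_1\,dU/U$, we have
$\nu_1'\cdot\Log f=h(U)$ with $h$ harmonic. Moreover, $h$ is bounded above, because
$\nu_1'$ is an outer normal. Over a vertex of $\Lambda_1$ the matrix $M$ is real by
Lemma~\ref{real}, so $|f_1|$ and $|f_2|$ are positive constants on the corresponding
torus. The circle $|t|=1$, and the circle $|t|=r_1$ if $r_1>0$, are images of such tori
under $U$. So $h$ has a constant boundary value on each of them. It follows that $h$
is an affine function of $\log|t|$; for $r_1=0$ we use B\^ocher's theorem on isolated
singularities. Then $\lambda_1$ is constant, a contradiction.

Thus some $f_j$ with $\nu_{1j}'\ne0$ vanishes on an irreducible curve in
$\hat D_1\setminus I$. The other component does not vanish identically on it, as $f$ has
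finite fibres. The identity $\nu_k'M\tau_k=0$ then shows that
$\nu_{kj}'\,\partial_{\tau_k}f_j/f_j$ has no pole along the curve. So, for each $k$,
either the curve is tangent to $\partial_{\tau_k}$ or $\nu_{kj}'=0$. The former holds for
$k=1$, hence the latter for $k=2$.\qed

Permute the components so that $j=1$. Then $\nu_2'$ and $\nu_1'$ are proportional to
$(0,1)$ and $(1,\sigma)$ for some $\sigma\in\RR$, that is,
$$
\partial_{\tau_2}f_2=0,\qquad
\partial_{\tau_1}f_1/f_1=-\sigma\,\partial_{\tau_1}f_2/f_2 .
$$
By the first equation, $\nu_2$ too is a primitive integer vector after rescaling, and
$f_2=\psi(V)$, where $V:=Cp^{\nu_2}$ and $\sup_{\hat D_1}|V|=1$. If $2$ is not active,
then $\psi(t)=\const t^c$. If $2$ is active, then Lemma~\ref{zero} with the indices
exchanged shows that $\sigma=0$ and that $f_2$ has zeros off $I$, so the two indices play
symmetric roles. In both cases $\partial_{\tau_1}f_1/f_1$ is constant. Hence the exponents
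in the Laurent series of $f_1$ on $W$ differ by multiples of $\nu_1$, and
\begin{equation}\label{form}
f=(p^\mu\theta(U),\ \psi(V)),\qquad \mu=\gamma\nu_1+\delta\nu_2\in\ZZ^2 .
\end{equation}
Here $\theta$ is holomorphic on $\{r_1\le|t|\le1\}\setminus\{0\}$ and has a zero in the
interior. If $2$ is active, then $\delta=0$. Whenever $\delta=0$, the factor $p^\mu$ can
be absorbed in $\theta(U)$.

Being bounded, $U$ and $V$ are holomorphic on $\hat D_1$. Suppose that $\hat D_1$ meets an
axis, say $\{z=0\}$. Then $\Lambda_1$ contains rays of direction $(-1,0)$. Since it lies
in a translate of the negative quadrant, it has a side of this direction. So one of
$U,V$ is $\const w^{\pm1}$ and the other vanishes on $\{z=0\}$. Consequently, in all cases,
$$
\hat D_1=\{U\in R_1,\ V\in R_2\},\qquad R_1:=U(\hat D_1),\quad R_2:=V(\hat D_1).
$$
Each $R_k$ is $\Delta$, $\Delta\setminus\{0\}$ or an annulus, and if $R_1=R_2=\Delta$, then
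$\hat D_1$ is a bidisc. Also, {\it $R_2=\Delta$ implies $\delta=0$}. Indeed, if $2$ is not
active, then $f_2$ vanishes on the axis $\{V=0\}$, so $f_1$ has order zero along it.

Let $L$ be a fibre of $V$ in $\hat D_1$. It has a coordinate $t$ in which $U=t^n$ with
$n\in\NN$, $L=\{t:t^n\in R_1\}$, and $e^{i\RR\tau_2}$ acts by rotations. Since $\hat D_2$
meets $\{z=0\}$, its non-empty slices $\{w=\const\!\}$ are discs centred at $0$, and $f_1$
maps $L$ properly onto one of them. A punctured disc has no proper holomorphic map onto a
disc, by Riemann's extension theorem and the maximum principle. So {\it $R_1$ is
$\Delta$ or an annulus}. Further, $|f_1|=\const|V|^\delta|U|^\gamma|\theta(U)|$ tends to
the radius of the slice at $\partial L$. Therefore
\begin{equation}\label{slice}
\begin{gathered}
|t|^\gamma|\theta(t)|\ \text{ is constant on }\partial R_1,\\
\hat D_2=\{(z,\psi(v)):v\in R_2,\ |z|<\const|v|^\delta\}.
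\end{gathered}
\end{equation}

\begin{lemma}\sl
We have $D_1=\hat D_1$, and hence $D_2=\hat D_2$.
\end{lemma}

\pf Let $g:=f_1|_L$. It has finitely many zeros, one of which is not the origin. Suppose
that $L\cap D_1$ has non-empty boundary $Q$ in $L$. By Lemma~\ref{env} and the openness
of $g$, we have $Q=g^{-1}(Q')$, where $Q'$ is the relative boundary of the corresponding
slice of $D_2$. Both $Q$ and $Q'$ are rotation-invariant and nowhere dense. So $|g|$ is
constant on each circle $|t|=\const$ in $Q$, and some non-empty level set $\{|g|=\rho\}$
is rotation-invariant. This set is compact, and $\rho>0$ in view of the zeros of $g$.
Between its outermost circle and the unit circle we have $|g|>\rho$, so $\log|g|$ is
harmonic there with constant boundary values. Then $g$ is a monomial, which is false.

Thus $D_1$ is a union of fibres $L$, that is, $D_1=\hat D_1\cap V^{-1}(R)$ for an open set
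$R\subset\CC$. So $D_1$ is pseudoconvex.\qed

It remains to read off the result from (\ref{form}) and (\ref{slice}).

Let $R_1=\Delta$. After a permutation of the variables, $U=A_1z^{p_1}w^{q_1}$ with
$p_1>0$, and $V=Cw^{\pm1}$. The series of $f_1$ has no negative powers of $z$. Changing
$\mu=(a,b)$ by a multiple of $\nu_1$, we may therefore assume that $\theta$ is holomorphic
and non-zero at $0$. Then $a\ge0$, and $\theta=\const B$ by (\ref{slice}). If $2$ is not
active, then $f$ has the form (\ref{bl}), and the slice of $D_2$ over $f_2=\const w^c$ has
radius $\const|w|^{b-aq_1/p_1}$, which gives (\ref{pq}). We obtain (ii) if $R_2$ is an
annulus and (i) otherwise; the signs in (i) are forced by boundedness. If $2$ is active
and $R_2=\Delta$, we obtain (iii) by symmetry.

If $2$ is active and $R_2\ne\Delta$, then $R_2$ is an annulus by symmetry, and we exchange
the indices. So in all remaining cases $R_1$ is an annulus. We obtain the first form in
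(vii) if $2$ is active or $R_2=\Delta$, and the second form otherwise.

\section{Spherical Case}\label{spher}

Assume now that $\partial\Lambda_1$ contains a real-analytic arc $\Gamma$ given by
$x_2=\phi(x_1)$, where $\phi''\ne0$.

\begin{lemma}\label{nopoles}\sl
Each column $X$ of $M^{-1}$ is holomorphic on $W$.
\end{lemma}

\pf Put $s:=\phi'(x_1)$. The operator $\mathcal L:=\partial_1+s\partial_2$ is tangent to
the hypersurface $\Log^{-1}(\Gamma)$ and annihilates antiholomorphic functions, and
$\kappa:=\mathcal Ls=\phi''/2\ne0$. At regular points of this hypersurface,
$X_2-sX_1=\bar X_2-s\bar X_1$ by Lemma~\ref{real}. Hence
$\kappa^{-1}\mathcal L(X_2-sX_1)=-\bar X_1$, and
$\mathcal L\bigl(\kappa^{-1}\mathcal L(X_2-sX_1)\bigr)=0$. Expand this equation and then
fix $x\in\Gamma$. With the constant vector $\tau=(1,s)$, it reads
\begin{equation}\label{pde}
\partial_\tau^2X_2-s\,\partial_\tau^2X_1=\mathcal R_xX ,
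\end{equation}
where $\mathcal R_x$ is a linear operator of order at most one in $\partial_1,\partial_2$
with constant coefficients. Equation (\ref{pde}) holds at the regular points of $\TT_x$.
By uniqueness it holds on all of $W$, and this is so for every $x\in\Gamma$.

Suppose that $X$ has poles. Near a generic point of the polar curve,
$X=\xi^{-n}\tilde X$ with $n\ge1$, where $\xi,\tilde X$ are holomorphic, and $\xi=0$,
$d\xi\ne0$, $\tilde X\ne0$ at the point. Multiplying (\ref{pde}) by $\xi^{n+2}$ and
evaluating there, we get
$$
(\partial_1\xi+s\,\partial_2\xi)^2(\tilde X_2-s\tilde X_1)=0
$$
for all $s$ in an interval. But the left side is a non-zero polynomial in $s$.\qed

We may thus expand $X=\sum_{\beta\in\ZZ^2}v_\beta p^\beta$ on $W$, with $v_\beta\in\CC^2$.
By Lemma~\ref{real}, $\nu\cdot X$ is real on $\TT_x$ for every $x\in\partial\Lambda_1$ and
every normal $\nu$ at $x$. Comparing Fourier coefficients, we find
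\begin{equation}\label{four}
(\nu\cdot v_\beta)\,e^{2\beta\cdot x}=\nu\cdot\overline{v_{-\beta}}
\qquad\text{for all }\beta .
\end{equation}

\begin{proposition}\label{model}\sl
In suitable real affine coordinates $y$, the diagram $\Lambda_1$ is
$\{e^{2y_1}+e^{2y_2}<1\}$ or $\{y_2>e^{2y_1}\}$.
\end{proposition}

\pf Since $M$ is not constant, $v_\beta\ne0$ for some column and some $\beta\ne0$. The
real or the imaginary part of (\ref{four}) gives $\nu\cdot(e^{2\beta\cdot x}u-u')=0$ on
$\partial\Lambda_1$, with fixed $u,u'\in\RR^2$ and $u\ne0$. If $u'=cu$, then
$(\nu\cdot u)(e^{2\beta\cdot x}-c)=0$ on $\Gamma$, whereas each factor has finitely many
zeros there. So $u,u'$ are independent, and $\partial\Lambda_1$ has at each point the
unique tangent direction $e^{2\beta\cdot x}u-u'$. Write $x=\xi u+\eta u'$ and
$\beta\cdot x=m\xi+n\eta$. Along the connected $C^1$ curve $\partial\Lambda_1$ we then have
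$$
e^{-2m\xi}\,d\xi+e^{2n\eta}\,d\eta=0 .
$$
If $m=0$ or $n=0$, integration gives $y_2=e^{2y_1}$ in suitable coordinates. Otherwise it
gives a linear relation between $e^{-2m\xi}$, $e^{2n\eta}$ and $1$. All three coefficients
are non-zero, because $\Gamma$ is not straight. Dividing by the term whose sign differs from
that of the other two, we get $e^{2y_1}+e^{2y_2}=1$. In both cases $\partial\Lambda_1$ is
open and closed in this curve, so it is the whole curve, and $\Lambda_1$ is its convex
side.\qed

Apply the same affine change to $\zeta$, and let $Z=(Z_1,Z_2)$ be the exponentials of the
new coordinates. They are monomials in $z,w$ with real exponents, single-valued on the tube
$T:=\Lambda_1+i\RR^2$ that covers $\hat D_1\setminus I$. The map $Z:T\to\Omega\setminus I$
is a covering, where $\Omega=B^2$ or $\Omega=D$. We regard $f$ also as a map on $T$.

For $\Omega=B^2$, let $G$ be the $8$-dimensional group $\operatorname{Aut}(B^2)$. For
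$\Omega=D$, let $G$ be the $4$-dimensional group of all maps (\ref{autD}) with $s\in\CC$. In
both cases $G$ acts properly on $\Omega$. Let $\mathfrak t\subset\mathfrak g$ be the Lie
algebras of $\TT\subset G$.

\begin{lemma}\label{lie}\sl
Written in the coordinates $Z$, the fields $iX^1,iX^2$ belong to $\mathfrak g$.
\end{lemma}

\pf Relation (\ref{four}) keeps its form in the new logarithmic coordinates, where the
exponents $\beta$ range over a lattice in $\RR^2$. Parametrize the boundary curve by
$t=|Z_1|^2$. Then
$$
\begin{array}{lll}
\nu=(t,1-t),& e^{2\beta\cdot y}=t^{\beta_1}(1-t)^{\beta_2}&\text{for }B^2,\\[1mm]
\nu=(2t,-1),& e^{2\beta\cdot y}=t^{\beta_1}e^{2\beta_2t}&\text{for }D.
\end{array}
$$
For $\beta=0$, relation (\ref{four}) says that $v_0$ is real. If $\beta\ne0$ and
$(v_\beta,v_{-\beta})\ne0$, it says that the non-constant function $e^{2\beta\cdot y}$ is a
quotient of two polynomials of degree at most one in $t$. Thus $\pm\beta$ is one of $(1,0)$,
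$(0,1)$, $(1,-1)$ for $B^2$, and $\pm\beta=(1,0)$ for $D$. The two polynomials, and with them
$(v_\beta,\overline{v_{-\beta}})$, are determined up to a common complex factor. So each of
these pairs $\pm\beta$ contributes a real plane $\mathfrak g_\beta$ of fields.

Hence the fields satisfying (\ref{four}) form the space
$\mathfrak t\oplus\bigoplus\mathfrak g_\beta$, of dimension $8$ for $B^2$ and $4$ for $D$. The
elements of $\mathfrak g$ are polynomial fields tangent to $\partial\Omega$, so they satisfy
(\ref{four}) as well. By dimension, this space is $\mathfrak g$.\qed

\begin{proposition}\label{fact}\sl
There are $\varphi\in G$ and an invertible real matrix $(m_{jk})$ such that
$Z':=\varphi\circ Z$ satisfies $d\log f=(m_{jk})\,d\log Z'$ on $T$. In other words,
\begin{equation}\label{mono}
f_j=\const(Z_1')^{m_{j1}}(Z_2')^{m_{j2}},\qquad j=1,2.
\end{equation}
\end{proposition}

\pf Almost every orbit in $\hat D_2$ of the rotation of the $j$th coordinate misses the
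analytic set $I\cup f(\{zwJ=0\})$, whose real dimension is at most $2$. The preimage of such
an orbit is a compact subset of $\hat D_1\setminus I$ invariant under the flow of $iX^j$. So
the corresponding one-parameter subgroup of $G$ has a relatively compact orbit in $\Omega$,
and is itself relatively compact.

The two subgroups commute, so they lie in a compact abelian subgroup $K$ of $G$. If
$\Omega=B^2$, then $K$ has a fixed point, as does every compact group of automorphisms of the
ball; we move it to $0$ and diagonalize $K\subset U(2)$. If $\Omega=D$, then $K$ acts on the
$z$-plane by motions and has a fixed point there, which we move to $0$. Either way,
$\varphi K\varphi^{-1}\subset\TT$ for some $\varphi\in G$. Therefore $d\log Z'$ takes constant,
real, independent values on $X^1,X^2$. On the same fields, $d\log f$ takes the values $(1,0)$
and $(0,1)$.\qed

By (\ref{mono}), $\Log f=\mathcal A(\Log Z')$ on the connected set where $Z'\notin I$, for one
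invertible affine map $\mathcal A$. We now show that the exponents are integers. By an
{\it axis} of $\Omega$ we mean a non-empty set $\Omega\cap\{z=0\}$ or $\Omega\cap\{w=0\}$.
Let $\ell$ be the first of these.

\begin{lemma}\label{axes}\sl
(a) If $\varphi^{-1}(\ell)$ is not an axis, then $m_{11}\in\NN$ and $m_{21}=0$ after a
permutation of the components of $f$.

\noindent (b) If $\varphi(\ell)$ is not an axis, then, after a permutation of the variables,
$\hat D_1$ meets $\{z=0\}$ and
$$
Z=(\const z^{a_1}w^{-b_1},\ \const w^d),\qquad a_1\in\NN,\quad b_1,d\in\RR .
$$
For $\Omega=B^2$, the analogous statements hold for the other axis.
\end{lemma}

\pf (a) The function $Z_1'$ has a simple zero along a curve in $T$ on which $Z_2'\not\equiv0$.
So $m_{j1}$ is the order of $f_j$ along this curve. The two orders are not both positive, as
$f$ has finite fibres. They are not both zero, as $(m_{jk})$ is invertible.

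(b) All but finitely many $q\in\ell$ satisfy $q\ne0$ and $\varphi(q)\notin I$. For such $q$,
the torus through $\varphi(q)$ is not contained in $\varphi(\Omega\cap I)$, so it contains a
value of $Z'$. Hence $\mathcal A(\Log\varphi(q))\in\Lambda_2$. Take a sequence in $T$ along
which $Z\to q$. Along it $f$ stays in a compact subset of $\hat D_2$. So its projection to
$\hat D_1$ has a limit point $p\in\hat D_1$, and
$$
f(p)\notin I,\qquad \Log f(p)=\mathcal A(\Log\varphi(q)).
$$
Write $|z|$ and $|w|$ as monomials in $|Z_1|,|Z_2|$. The two exponents of $|Z_1|$ are
non-negative by boundedness, and they are not both zero. If both were positive, then $p=0$ for
every $q$, and $\varphi$ would map an open part of $\ell$ into a torus, which is impossible. So
we may assume that $|w|$ depends on $|Z_2|$ only. Then $Z$ has the stated form with a real
$a_1>0$, and $p=(0,w_0)$ with $w_0\ne0$. Since $\log f$ has a holomorphic branch near $p$,
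Proposition~\ref{fact} shows that $Z'$, and hence $Z$, returns to its initial value along a
small loop around $\{z=0\}$ near $p$. Thus $a_1\in\NN$.\qed

If $\varphi$ takes every axis to an axis, then it is a rotation, possibly followed by the
exchange of the coordinates, and $M$ is constant. So two cases remain.
\medskip

{\bf Exactly one axis is not taken to an axis.} If $\Omega=D$, then $\varphi$ has the form
(\ref{autD}) with $s\ne0$. If $\Omega=B^2$, we number the components of $Z$ and of $Z'$ so that
$\varphi$ preserves $\{w=0\}$; then $\varphi$ has the form (\ref{autO}) with $\alpha=2$ and
$s\ne0$. Both parts of Lemma~\ref{axes} apply. Put
$$
a_2:=m_{11},\qquad b_2:=d\,m_{12},\qquad c_2:=d\,m_{22}.
$$
The zero set of $f_1$ in $T$ has the form $\{Z_1=\const\!\ne0\}$ and is invariant under
$\zeta_2\mapsto\zeta_2+2\pi i$. So $b_1\in\ZZ$, and $Z_1$ is single-valued on
$\hat D_1\setminus I$. Since $\log(Z_2'/Z_2)$ is a holomorphic function of $Z_1$ and $f$ is
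single-valued, (\ref{mono}) gives $b_2,c_2\in\ZZ$.

As $w$ is bounded, $d<0$ for $\Omega=D$ and $d>0$ for $\Omega=B^2$. Set, respectively,
$$
{\bf h}:=\bigl(|d|^{-1/2}Z_1,\ Z_2^{1/|d|}\bigr),\ \ \Omega':=D;\qquad
{\bf h}:=\bigl(Z_1,\ Z_2^{1/d}\bigr),\ \ \Omega':=\Omega^\alpha,\ \ \alpha:=2d .
$$
The same substitution in $Z'$ turns $\varphi$ into an automorphism ${\bf f}$ of $\Omega'$ of the
form (\ref{autD}) or (\ref{autO}). Then (\ref{mono}) becomes
$f={\bf g}\circ{\bf f}\circ{\bf h}$, with ${\bf g},{\bf h}$ as in (iv) or (v). The boundedness
of $z,f_1,f_2$ gives $b_1,b_2\ge0$ and $c_2>0$. In (iv) it gives $b_1,b_2>0$, because the first
coordinate is unbounded on $D$.

Since $\hat D_1$ meets $\{z=0\}$, the map ${\bf h}$ takes $\hat D_1\cap\{w\ne0\}$ onto
$\Omega'\cap\{w\ne0\}$. If $\hat D_1$ also meets $\{w=0\}$, it contains the origin. Letting
$w\to0$ with a small $z\ne0$ fixed, we see that this is possible only in (v) with $b_1=0$. In
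that case ${\bf h}(\hat D_1)=\Omega^\alpha$, and $b_2=0$ because $f$ has finite fibres. Thus
${\bf f}$ always preserves ${\bf h}(\hat D_1)$.

Let $S:={\bf h}(D_1)$. This is a Reinhardt domain, and $D_1={\bf h}^{-1}(S)$. By
Lemma~\ref{env}, ${\bf f}(S)={\bf h}(\hat D_1)\cap{\bf g}^{-1}(D_2)$ is Reinhardt too. So
\begin{equation}\label{inv}
S\ \text{ is invariant under }\ \TT\ \text{ and }\ {\bf f}^{-1}\TT\,{\bf f}.
\end{equation}
Both tori preserve the function $\rho:=e^{|z|^2}/|w|$ in (iv), and the function
$\rho:=|w|^\alpha/(1-|z|^2)$ in (v). They contain the rotations of $w$. On the variable $z$ they
act by the rotations about two distinct points of the Euclidean or the hyperbolic plane, and such
rotations generate a transitive group. Hence $S$ is a union of level sets of $\rho$. The interval
$\rho(S)$ has upper end $1$: otherwise, $\log\rho$ being plurisubharmonic, $D_1$ would lie in a
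pseudoconvex Reinhardt domain smaller than $\hat D_1$. So either $S=\{r<\rho<1\}$ with $0\le r<1$,
or $S=\Omega^\alpha$. Now $D_1={\bf h}^{-1}(S)$ and $D_2={\bf g}({\bf f}(S))={\bf g}(S)$ are the
domains listed in (iv) and (v).
\medskip

{\bf Two axes are not taken to axes.} Here $\Omega=B^2$, and Lemma~\ref{axes} applies to both
axes. After permutations, it shows that ${\bf h}:=Z$ and the monomial map ${\bf g}$ in
(\ref{mono}) are diagonal with exponents in $\NN$, and that $\hat D_1$ meets both coordinate
lines. So $\hat D_1={\bf h}^{-1}(B^2)$ and $f={\bf g}\circ{\bf f}\circ{\bf h}$ with
${\bf f}:=\varphi$.

As before, $S:={\bf h}(D_1)$ satisfies (\ref{inv}). Let $\mathfrak s$ be the Lie algebra of the
stabilizer of $S$ in $G$. It contains $\mathfrak t$ and is $\TT$-invariant, so it is the sum of
$\mathfrak t$ and some of the three planes $\mathfrak g_\beta$. The three algebras
$\mathfrak t\oplus\mathfrak g_\beta$ belong to the stabilizers of the two axes and of the origin,
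and any two of them generate $\mathfrak g\cong\mathfrak{su}(2,1)$. The torus
${\bf f}^{-1}\TT\,{\bf f}$ preserves neither axis, since the axes are the only $\TT$-invariant
complex lines. Hence $\mathfrak s=\mathfrak g$ or $\mathfrak s=\mathfrak u(2)$.

In the first case $S=B^2$. In the second, ${\bf f}^{-1}\TT\,{\bf f}$ fixes $0$, so ${\bf f}(0)=0$
and ${\bf f}$ is unitary. Then $S$ is a connected open union of spheres that lies in no smaller
ball, so it is $B^2$ or a shell $\{r<|z|^2+|w|^2<1\}$. This is (vi), and Theorem~\ref{main} is
proved.\qed

\end{document}
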